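# Uniform $L^\infty$-bounds and error estimates for discretizations of the Gross–Pitaevskii equation in the limit of strong interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross–Pitaevskii equation with a potential and a rotation term in the limit of strong repulsive interaction, where solutions oscillate on a small scale $\varepsilon$ in space and time. In this limit the usual error estimates contain a factor $e^{C/\varepsilon}$. We prove $L^\infty$-bounds and error estimates with constants independent of $\varepsilon$. They hold for smooth WKB data, which may vanish, on uniform periodic meshes, as long as the limiting Euler flow is smooth. The energy-conserving continuous Galerkin method of any order approximates density and current with a fixed number of mesh points per wavelength and of time steps per period. This needs a bound on $\tau\varepsilon/h^2$, and we show that stability is lost beyond our bound. For the time-splitting Fourier method we prove the meshing strategy $h=O(\varepsilon)$, $\tau=O(\varepsilon)$, which Bao, Jin and Markowich inferred from experiments.

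## 1. Introduction

The wave function of a rotating Bose–Einstein condensate obeys the Gross–Pitaevskii equation (GPE)
$$\mathrm i\partial_tu=-\Delta u-\Omega L_zu+Vu+\beta|u|^2u .$$
Here $V$ is the trap, $\Omega$ is the speed of rotation, and $\beta>0$ is proportional to the number of atoms. In most experiments $\beta$ is large. To describe this Thomas–Fermi, or semiclassical, regime, put $\beta=\varepsilon^{-2}$, replace $V,\Omega$ by $\varepsilon^{-2}V,\varepsilon^{-1}\Omega$, and measure time in units of $\varepsilon$. This leads to
$$\mathrm i\varepsilon\partial_tu=-\varepsilon^2\Delta u+\mathrm i\varepsilon A\cdot\nabla u+Vu+|u|^2u,\qquad u(0)=a_{\rm in}e^{\mathrm iS_{\rm in}/\varepsilon}, \tag{1.1}$$
with $A=\Omega(-x_2,x_1,0)$. We pose (1.1) on a torus and allow general smooth $V$ and $A$. For a localized condensate this amounts to cutting off both fields near the boundary of the computational box. The observable quantities are the density $|u|^2$ and the current $J(u)=\varepsilon\operatorname{Im}(\bar u\nabla u)$.

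For fixed $\varepsilon$ the numerical analysis is well developed. Karakashian and Makridakis [12] analyzed an energy-conserving continuous Galerkin method cG($q$) of arbitrary order. Döding and Henning [7] proved that its solutions are bounded in $L^\infty$ and converge, with trap and rotation and without coupling the mesh size $h$ to the time step $\tau$. Proofs of this kind treat the nonlinearity as a Lipschitz perturbation. For (1.1) they produce a factor $e^{CT/\varepsilon}$, so they apply only to exponentially small $h$ and $\tau$.

Computations suggest that it suffices to resolve the wavelength. For the linear equation, the required resolution was determined by Markowich, Pietra and Pohl [14] for finite differences and by Bao, Jin and Markowich [1] for time splitting. For (1.1), the latter authors found experimentally that time splitting gives correct observables when $h=O(\varepsilon)$ and $\tau=O(\varepsilon)$ [2]. Carles [4] proved estimates for the time-discrete splitting with smoothing or weak nonlinearities. Carles and Gallo [5] treated the cubic term, again for the time discretization alone. Their time step is independent of $\varepsilon$, but they need analytic data because the estimates lose derivatives. Other works discretize amplitude and phase separately [3], or concern ground states [11]. We know of no estimate that is uniform in $\varepsilon$ for a full discretization of (1.1) itself.

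We prove such estimates here. The main obstacle is that, for fixed $h/\varepsilon$ and $\tau/\varepsilon$, the cG($q$) solution has a phase error of order $1/\varepsilon$. One therefore cannot linearize about the exact solution. We construct instead a very accurate WKB solution of the scheme and linearize about it. This general plan goes back to Strang [15], and the use of a complex amplitude is due to Grenier [8].

The central step is the stability of the linearized scheme. We use a discrete form of the norm that Chiron and Rousset [6] used for the differential equation. Their estimate reflects the conservation of mass, momentum and energy, and the cG($q$)-method keeps only the last of these. We show that time reversibility, whose role for ordinary differential equations is familiar [10], can replace all three.

Section 2 fixes notation and Section 3 states the results. In Section 4 we reduce the method to four structural properties. Section 5 treats plane waves, Section 6 constructs the discrete WKB solution, and Section 7 proves linear stability. The main result is proved in Section 8, and time splitting is treated in Section 9. The appendix shows that the step size restriction is sharp.

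## 2. Preliminaries

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\le3$. Smooth means $C^\infty$. We write $\lesssim$ for bounds that are uniform in $\varepsilon,h,\tau$. The function $u=ae^{\mathrm iS/\varepsilon}$ solves (1.1) if
$$\partial_tS+|\nabla S|^2-A\cdot\nabla S+V+|a|^2=0,\qquad \partial_ta+(2\nabla S-A)\cdot\nabla a+a\Delta S=\mathrm i\varepsilon\Delta a, \tag{2.1}$$
with initial value $(a_{\rm in},S_{\rm in})$. For $\varepsilon=0$ these are the compressible Euler equations. We assume:

- **(A1)** $V,A,S_{\rm in}$ are real and smooth on $\mathbb T^d$, $\operatorname{div}A=0$, and $a_{\rm in}\in C^\infty(\mathbb T^d,\mathbb C)$.
- **(A2)** For $\varepsilon=0$, system (2.1) has a smooth solution on $[0,T]$.

Assumption (A2) always holds for some $T>0$. The solution extends slightly beyond $T$, which we use tacitly. In the variables $(a,\nabla S)$, system (2.1) is symmetric hyperbolic up to a skew-adjoint term. Grenier's argument [8] therefore gives $\varepsilon_0>0$ and solutions $(a^\varepsilon,S^\varepsilon)$ on the same interval for $\varepsilon\le\varepsilon_0$, bounded in every Sobolev space. Their $\varepsilon$-derivatives solve linear systems of the same type. Hence they are smooth in $(t,x,\varepsilon)$, including $\varepsilon=0$.

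Throughout, we use the ratios
$$\eta=h/\varepsilon,\qquad\delta=\tau/\varepsilon,\qquad\nu=\tau\varepsilon/h^2,\qquad\text{so that}\quad\delta=\nu\eta^2,\quad\tau=\nu\eta h .$$

Let $h^{-1}\in\mathbb N$ and $x_j=hj$. Grid functions are $h^{-1}$-periodic sequences on $\mathbb Z^d$. Their scalar product is $\langle v,w\rangle=h^d\sum\bar v_jw_j$, summed over one period, with norm $\|\cdot\|$. The undivided forward differences $D=(D_i)$ have the symbols $\xi_i(k)=e^{\mathrm ik_i}-1$. The discrete Sobolev inequality gives
$$\|w\|_\infty\lesssim h^{-3/2}\big(\|Dw\|+h\|w\|\big). \tag{2.2}$$

A *symbol* is a function $s(x,k)=\sum_ls_l(x)e^{\mathrm ik\cdot l}$ whose derivatives of all orders are bounded uniformly in the parameters. We set $\operatorname{Op}(s)w_j=\sum_ls_l(x_j)w_{j+l}$, and write just $sw$ if $x$ is frozen or absent. We identify $\mathbb C$ with $\mathbb R^2$ and allow matrix symbols, so conjugate-linear operators are included. All such operators are called *regular*. They are uniformly bounded. A symbol is *almost constant* if it has the form $s_0(k)+\eta s_1(x,k)$.

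**Lemma 2.1.**

1. The operators $\operatorname{Op}(s)\operatorname{Op}(s')-\operatorname{Op}(ss')$ and $\operatorname{Op}(s')^*-\operatorname{Op}(s'^*)$ are $h$ times a regular operator. If $s'$ is almost constant, they are $\eta h$ times a regular operator.
2. If $s(x,0)=0$, then $s=\sum s_i\xi_i$, so $\|\operatorname{Op}(s)w\|\lesssim\|Dw\|$. If $s=O(|k|^2)$, then $s=\sum\bar\xi_is_{ii'}\xi_{i'}$. The new symbols depend linearly on $s$.
3. $\|D\operatorname{Op}(s)w\|\lesssim\|Dw\|+h\|w\|$.

*Proof.* For 1, use $s'_l(x+hm)-s'_l(x)=O(h|m|)$ and the rapid decay of the coefficients. For 2, use Taylor's formula near $k=0$ and divide by $|\xi|^2$ elsewhere. Statement 3 follows from 1 and 2. ∎

## 3. Numerical discretization and main result

*Space discretization.* Let $\varphi$ be the centered tensor-product B-spline of degree $r\ge1$, or the piecewise linear hat function on the standard uniform triangulation ($r=1$). The space $S_h$ is spanned by the periodized functions $\varphi(x/h-j)$. The function $\varphi$ is real, even, Lipschitz and compactly supported. It satisfies
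$$\hat\varphi(0)=1,\qquad\hat\varphi(k+2\pi l)=O(|k|^{r+1})\ \ (l\ne0),\qquad \mathsf M(k):=\sum_l|\hat\varphi(k+2\pi l)|^2>0. \tag{3.1}$$
The discrete version of $-h^2\Delta$ has the symbol
$$e(k)=\mathsf M(k)^{-1}\sum_l|k+2\pi l|^2|\hat\varphi(k+2\pi l)|^2 .$$
This is an even quotient of trigonometric polynomials, comparable to $|\xi|^2$.

*Time discretization.* Let $t_n=n\tau$ and $I_n=(t_n,t_{n+1})$.

**Definition 3.1** (cG($q$)-scheme). The approximation $u_{h,\tau}$ is continuous in time and is an $S_h$-valued polynomial of degree at most $q$ on each $I_n$. Its initial value is the $L^2$-projection of $u(0)$. For all $S_h$-valued polynomials $v$ of degree at most $q-1$, it satisfies
$$\int_{I_n}(\mathrm i\varepsilon\partial_tu_{h,\tau},v)-\varepsilon^2(\nabla u_{h,\tau},\nabla v)-\big((\mathrm i\varepsilon A\cdot\nabla+V+|u_{h,\tau}|^2)u_{h,\tau},v\big)\,dt=0 .$$

The scheme conserves the energy at the nodes, and it has order $2q$ for ordinary differential equations [9, 12]. A step of length one for $\mathrm iy'=\mu y$ multiplies $y$ by the diagonal Padé approximant of $e^{-\mathrm i\mu}$. We write this factor as $e^{-\mathrm i\vartheta_q(\mu)}$. The function $\vartheta_q$ has positive derivative and increases from $0$ to $q\pi$ on $[0,\infty)$. Define $\mu_q$ by $\vartheta_q(\mu_q)=\pi$. Thus $\mu_1=\infty$, $\mu_2=\sqrt{12}$ and $\mu_3=\sqrt{10}$.

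**Theorem 3.2.** Assume (A1) and (A2), and let $\nu_0\max e<\mu_q$. There are $\varepsilon_0,\eta_0,M,C>0$ with the following property. Suppose that
$$0<\varepsilon\le\varepsilon_0,\qquad h\le\eta_0\varepsilon,\qquad\tau\varepsilon/h^2\le\nu_0 . \tag{3.2}$$
Then the scheme has exactly one solution up to time $T$ with $\|u_{h,\tau}\|_{L^\infty}\le M$. At every node $t_n\le T$,
$$\begin{aligned}
\big\||u_{h,\tau}|^2-|u|^2\big\|_{L^2}&\le C\big((h/\varepsilon)^{r+1}+(\tau/\varepsilon)^{2q}\big),\\
\|J(u_{h,\tau})-J(u)\|_{L^2}&\le C\big((h/\varepsilon)^{r}+(\tau/\varepsilon)^{2q}\big),\\
\|u_{h,\tau}-u\|_{L^2}&\le C(h/\varepsilon)^{r+1}+C\varepsilon^{-1}\big((h/\varepsilon)^{2r}+(\tau/\varepsilon)^{2q}\big).
\end{aligned}$$
Moreover, if $v\in S_h$ with $\|v\|_{H^1}\le\varepsilon^2h^2$ is added to the initial value, then $u_{h,\tau}(t_n)$ changes by at most $C\varepsilon^{-1}\|v\|_{H^1}$ in $L^2$.

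Condition (3.2) allows $h$ and $\tau$ to be fixed small multiples of $\varepsilon$. No lower bound on $|a_{\rm in}|$ is needed. The theorem makes no claim about unstructured meshes or about times after the Euler flow becomes singular.

For fixed $\varepsilon$, no coupling between $\tau$ and $h$ is required [7]. The next result shows that this freedom is not uniform in $\varepsilon$, and that $\mu_q$ is the exact threshold for the stability statement.

**Proposition 3.3.** Let $q\ge2$, $V=A=0$ and $\nu\max e>\mu_q$. For every small fixed $\eta$ there are $c_0>0$, a sequence $\varepsilon\to0$, and initial values $u_h^0\in S_h$ such that
$$\|u^0_h-1\|_{H^1}\le e^{-c_0/\sqrt\varepsilon}\qquad\text{and}\qquad\big\||u_{h,\tau}(t_n)|^2-1\big\|_{L^2}\ge c_0\quad\text{for some }t_n\le\sqrt\varepsilon .$$

By contrast, the initial value $1$ gives $|u_{h,\tau}(t_n)|\equiv1$, and the exact flow conserves $\varepsilon^2\|\nabla u\|_{L^2}^2+\frac12\||u|^2-1\|_{L^2}^2$.

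Finally, let $A=0$ and consider the time-splitting Fourier method
$$u^{n+1}=K(EK(u^n)),\qquad K(u)_j=e^{-\mathrm i\delta(V(x_j)+|u_j|^2)/2}u_j,\qquad u^0_j=u(0,x_j). \tag{3.3}$$
Here $E$ has the symbol $e^{-\mathrm i\nu|k|^2}$ on $[-\pi,\pi]^d$. Let $u_h^n$ be the trigonometric interpolant of $u^n$.

**Theorem 3.4.** Assume (A1), (A2) and $A=0$. Let $\nu_0<1/(d\pi)$ and $m\ge2$. There are $\varepsilon_0,\eta_0,M,C>0$ such that (3.2) implies, for $t_n\le T$, that $\|u_h^n\|_{L^\infty}\le M$ and
$$\big\||u^n_h|^2-|u(t_n)|^2\big\|_{L^2}+\|J(u_h^n)-J(u(t_n))\|_{L^2}\le C(\tau^2+h^m),$$
$$\|u_h^n-u(t_n)\|_{L^2}\le C(\tau^2/\varepsilon+h^m).$$

All these errors tend to zero with $\varepsilon$ when $h/\varepsilon$ and $\tau/\varepsilon$ are fixed. This is the meshing strategy of [2]. The bound on $\nu_0$ excludes the resonances known from the plane-wave analysis of Weideman and Herbst [17].

## 4. Reformulation of the method

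Consider monomials $\mathfrak m$ in the variables $z_l$, $\bar z_l$ and the components of real vectors $p_l$, where $l\in\mathbb Z^d$. Let $\operatorname{rad}\mathfrak m$ be the largest $|l|$ that occurs. A *local series* is a sum $\sum c_{\mathfrak m}\mathfrak m$ with
$$\sum|c_{\mathfrak m}|\,R^{\deg\mathfrak m}\,e^{\sqrt{\operatorname{rad}\mathfrak m}}<\infty$$
for some $R>0$. For fixed $R$ these series form a Banach algebra, on which the shift by $l$ has norm at most $e^{\sqrt{|l|}}$. Evaluating a series on all shifts of $(z,p)$ defines a translation-invariant map on small sequences. Factors that are polynomial in $\deg\mathfrak m$ and $\operatorname{rad}\mathfrak m$ do not affect convergence in a smaller ball. We may therefore differentiate and Taylor expand term by term.

For $m\ge2$ and $m'\ge1$, let $\mathcal I$ be the set of functions
$$\eta^mg_1+\delta^{m'}g_2 ,$$
with $g_1,g_2$ smooth in $(\nu,\eta)\in[0,\nu_0]\times[0,\eta_0]$ and in all other variables present. By Taylor's formula, a smooth function lies in $\mathcal I$ exactly when certain of its $(\nu,\eta)$-derivatives vanish at $\eta=0$ or at $\eta=\nu=0$. In particular, it suffices to check membership for each fixed $\varepsilon>0$.

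We use only the following properties of the one-step map $\Phi$.

**(S1) Locality.** We have $\Phi(u)=\eta^{-1}\Psi(\eta u,p)$, where $p_j=\eta P(x_j,h,\eta)$ with $P$ smooth, and
$$\Psi(z,p)=e^{-\mathrm i\theta}z+\nu\Psi_1(z,p).$$
Both terms are local series that depend smoothly on $\nu\in[0,\nu_0]$. Every monomial of $\Psi_1$ has degree at least two and contains one more $z$ than $\bar z$. The symbol $\theta(k)/\nu$ is smooth, real and even, and equals $|k|^2+O(|k|^4)$.

*Freezing at $x$* means replacing $p$ by the constant $\eta P(x,0,\eta)$. We also let $\Phi$ act on functions, by using at each $x$ the values at the points $x+hl$. This makes sense for all real $h\ge0$.

**(S2) Reversibility.** For frozen coefficients, $\Phi\circ\mathcal R\circ\Phi=\mathcal R$, where $(\mathcal Ru)_j=\bar u_{-j}$.

**(S3) Consistency.** For fixed $\varepsilon>0$, every smooth solution of the differential equation in (1.1) satisfies $\Phi(u(t))-u(t+\tau)\in\delta\mathcal I$. The same holds for plane waves when the coefficients are frozen.

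**(S4) Step size condition.** We have $\nu^{-1}\sin\theta\gtrsim|\xi|^2$.

Define $\psi$ by $\hat\psi=\hat\varphi/\sqrt{\mathsf M}$. It is real and even, it decays exponentially together with its gradient, and its translates are orthonormal. Hence $Q_hu=\sum_ju_j\psi(\cdot/h-j)$ is an isometry from grid functions onto $S_h$. Moreover, $\|\nabla Q_hu\|_{L^2}$ is comparable to $h^{-1}\|Du\|$.

**Proposition 4.1.** In these coordinates the cG($q$)-scheme satisfies (S1)–(S3) for every $\nu_0$, with $m=2r$ and $m'=2q$. It satisfies (S4) if $\nu_0\max e<\mu_q$.

*Proof.* Write $u_{h,\tau}(t_n+s\tau)=\eta^{-1}Q_hz(s)$. Let $\Pi$ be the $L^2(0,1)$-projection onto polynomials of degree $q-1$. The scheme becomes
$$\mathrm iz'=\nu\,\Pi\big(ez+\mathsf B(p,z)+\mathsf N(z)\big),\qquad\mathsf N(z)_j=\int|Q_1z|^2\,Q_1z\;\psi(y-j)\,dy . \tag{4.1}$$
Here $p_j$ collects the real and imaginary parts of the finitely many numbers
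$$\int\big(\mathrm i\eta A(x_j+hy)\cdot\nabla+\eta^2V(x_j+hy)\big)\varphi(y-l)\;\varphi(y)\,dy .$$
The operator $\mathsf B(p,\cdot)$ is the corresponding band matrix, multiplied on both sides by $\mathsf M^{-1/2}$.

For real $\mu$, the map $y\mapsto(y(0),\mathrm iy'-\mu\Pi y)$ is invertible on polynomials of degree $q$. Indeed, test an element of its kernel with $y/s$. This gives
$$0=2\operatorname{Re}\int_0^1y'\bar y\,\frac{ds}s=|y(1)|^2+\int_0^1|y|^2\,\frac{ds}{s^2}.$$
The inverse at $\mu=\nu e(k)$ is analytic in $(\nu,k)$, so its kernel decays exponentially. For small $R$, equation (4.1) is therefore solved by contraction, both in the algebra of local series and in a small ball of $\ell^\infty$. The solution is analytic in $\nu$ and satisfies
$$\sup_s\|z(s)\|_\infty\lesssim\|z(0)\|_\infty. \tag{4.2}$$
This proves (S1) with $\theta=\vartheta_q(\nu e)$, and the claim about (S4) follows. For constant $V$ and $A$, the function $\mathcal Rz(1-s)$ solves (4.1) whenever $z(s)$ does. Uniqueness gives (S2).

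For (S3), rescale to $\varepsilon=1$ and write the semi-discrete equation as $\partial_tu=F_\eta(u)$. We claim that, on smooth functions, $F_\eta$ is smooth in $\eta$ and differs from the exact vector field by $O(\eta^{2r})$. This is the superconvergence of Thomée and Wendroff [16].

To see it, note that the Taylor coefficients of $\eta^2F_\eta$ are multilinear differential expressions in $u,V,A$. It therefore suffices to test exponentials, whose wave numbers in mesh units are $k=O(\eta)$. By (3.1), we have $Q_1(e^{\mathrm ik\cdot j})=e^{\mathrm ik\cdot y}(1+E_k(y))$. Here $E_k$ is periodic, is $O(|k|^{r+1})$ in $W^{1,\infty}$, and has mean $\hat\psi(k)-1=O(|k|^{2r+2})$. Each term of $\eta^2F_\eta$ is a cell average of a product of such factors and their gradients. Terms with one factor $E_k$ see only its mean, and terms with several are $O(\eta^{2r+2})$. The claim follows.

The expansion of $\Phi(u)$ in powers of $\nu$ is $\sum_n\delta^n\mathcal E_n$, where $\mathcal E_n$ is a combination of elementary differentials of $F_\eta$ and hence is smooth in $\eta$. By analyticity in $\nu$, this series gives the Taylor series of $\Phi(u)$ in $\eta$ for all $\nu\le\nu_0$. For $n\le2q$, the coefficient $\mathcal E_n$ agrees with that of the semi-discrete flow, and thus with $\partial_t^nu/n!$ up to $O(\eta^{2r})$. This is (S3). ∎

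## 5. The scheme near a plane wave

In this section the coefficients are frozen at $x$. The quantities $\rho=|a|^2$ and $U\in\mathbb R^d$ range over bounded sets, and $\eta$ is small. We use (S1), (S2) and the plane-wave part of (S3).

**Lemma 5.1.** There are smooth functions of $(x,\rho,U,k,\nu,\eta)$ with the following properties.

1. The plane wave $u_j=ae^{\mathrm i\eta U\cdot j}$ satisfies $\Phi(u)=e^{-\mathrm i\delta\omega}u$, where $\omega=\omega(x,\rho,U)$ is real and
$$\omega-(|U|^2-A\cdot U+V+\rho)\in\mathcal I .$$
2. The linearization $w'=e^{\mathrm i\delta\omega-\mathrm i\eta U\cdot j}\,\Phi'(u)(e^{\mathrm i\eta U\cdot j}w)$ is
$$w'=Lw+2\delta aG\sigma,\qquad\sigma=\operatorname{Re}(\bar aw). \tag{5.1}$$
Here $L=e^{-\mathrm i\theta}+\nu\eta L_1$, $L(0)=1$, $G(0)=-\mathrm i\omega_\rho$, and $G|_{\eta=0}$ is independent of $(x,\rho,U)$.
3. For $a=\sqrt\rho$, the map (5.1) acts on $(\operatorname{Re}w,\operatorname{Im}w)$ through the symbol
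$$\mathcal M=\zeta\begin{pmatrix}f&\nu b\\-\nu c&\bar f\end{pmatrix},\qquad|\zeta|=1,\quad|f|^2+\nu^2bc=1,\quad c=b+\eta^2\rho g .$$
The symbols $b,g$ are real and even, with $b=O(|k|^2)$ and $g(0)=2\omega_\rho$. Also $\zeta(0)=f(0)=1$. At $\eta=0$ we have $\zeta=1$ and $b=\nu^{-1}\sin\theta$, and $g$ is independent of $(x,\rho,U)$. Moreover,
$$\mathcal M^*\operatorname{diag}(c,b)\,\mathcal M=\operatorname{diag}(c,b). \tag{5.2}$$

*Proof.* 1. By (S1), $\Phi(u)=\lambda u$ with $\lambda=\lambda(x,\rho,U)$ smooth. By (S2), the map $\rho\mapsto|\lambda|^2\rho$ is an involution. It is increasing for small $\eta$, so it is the identity. Thus $|\lambda|=1$. The rest is (S3).

2\. By (S1), the linearization has the form $Fw+\delta a^2G\bar w$, with $F=e^{-\mathrm i\theta}+\nu\eta F_1$. At $\eta=0$, only the cubic monomials without $p$ contribute to $G$. Since $a\bar w=2\sigma-\bar aw$, we obtain (5.1) with $L=F-\delta\rho G$. Varying the phase and the modulus of $a$ in statement 1 gives $L(0)$ and $G(0)$. Here and below, identities extend to $\rho\nu\eta=0$ by continuity.

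3\. Write each symbol as $s=s^++\mathrm is^-$, where $s^\pm(-k)=\overline{s^\pm(k)}$. Then
$$\mathcal M=\begin{pmatrix}L^++2\delta\rho G^+&-L^-\\L^-+2\delta\rho G^-&L^+\end{pmatrix}.$$
The plane wave is fixed by $\mathcal R$ and by $\lambda^{-1}\Phi$, and $\lambda^{-1}\Phi$ also satisfies (S2). Linearizing gives
$$\mathcal M^{-1}=\Sigma\overline{\mathcal M}\Sigma,\qquad\Sigma=\operatorname{diag}(1,-1).$$
Hence $\det\mathcal M=\zeta^2$ with $|\zeta|=1$ and $\zeta=1+O(\nu\eta)$. Comparison with the formula for the inverse of a $2\times2$ matrix shows that $\zeta^{-1}\mathcal M$ has real off-diagonal entries and conjugate diagonal entries. This gives the stated form, with $\nu\zeta b=-L^-$ and $\zeta g=-2G^-$.

The symbols $b,g$ are real and are conjugated by $k\mapsto-k$, so they are even. Their values at $k=0$ follow from statement 2. Finally, (5.2) is checked by multiplication. ∎

For complex $a$, statement 3 shows that $\sigma'=\operatorname{Re}(\bar aw')$ is given by
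$$\sigma'=\mathcal M_{11}\sigma+\nu\zeta b\operatorname{Im}(\bar aw). \tag{5.3}$$

## 6. WKB solutions of the scheme

**Proposition 6.1.** Assume (A1), (A2) and (S1)–(S3), and let $a_*(x,\varepsilon,\nu,\eta)\in\mathcal I$. For small $\eta_0$ there are smooth functions $a$ and $S$ of $(t,x,\varepsilon,\nu,\eta)$, with $S$ real, such that
$$a-a^\varepsilon\in\mathcal I,\qquad S-S^\varepsilon\in\mathcal I,\qquad(a,S)(0)=(a_{\rm in}+a_*,S_{\rm in}).$$
The function $\tilde u=ae^{\mathrm iS/\varepsilon}$ satisfies
$$e^{-\mathrm iS(t+\tau)/\varepsilon}\big(\tilde u(t+\tau)-\Phi(\tilde u(t))\big)\in\tau\varepsilon^4\mathcal I, \tag{6.1}$$
and
$$\tau^{-1}\big(S(t+\tau)-S(t)\big)+\omega(x,|a|^2,\nabla S)=O(\varepsilon)\quad\text{in }C^\infty. \tag{6.2}$$

*Proof. Step 1: one time step.* For smooth $(a,S)$ put $\rho=|a|^2$ and $U=\nabla S$. Define $\mathcal T=\mathcal T[a,S]$ by
$$e^{\mathrm i\delta\omega-\mathrm iS/\varepsilon}\,\Phi(ae^{\mathrm iS/\varepsilon})=a+\tau\mathcal T .$$
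At a point $x$, the left side involves only the sequence
$$a(x+hl)\exp\Big(\mathrm i\eta\,l\cdot\int_0^1\nabla S(x+shl)\,ds\Big),\qquad h=\eta\varepsilon ,$$
which is smooth up to $\varepsilon=0$. The left side minus $a$ is divisible by $\delta$, by (S3). It vanishes at $\varepsilon=0$, by Lemma 5.1. Hence $\mathcal T$ is smooth.

Differentiate in $\varepsilon$ at $\varepsilon=0$. The variation of $p$ contributes $\delta ag_0$, with a smooth $g_0(x,\rho,U)$. The remaining contribution is the value at $l=0$ of (5.1), applied to
$$w_l=\eta\,l\cdot\nabla a+\tfrac{\mathrm i}2\eta^2a\;l\cdot\nabla^2S\,l,\qquad\sigma_l=\tfrac\eta2\,l\cdot\nabla\rho .$$
Therefore
$$\delta\mathcal T|_{\varepsilon=0}=-\mathrm i\eta\nabla_kL(0)\cdot\nabla a-\tfrac{\mathrm i}2\eta^2a\nabla_k^2L(0):\nabla^2S-\mathrm i\delta\eta\,a\nabla_kG(0)\cdot\nabla\rho+\delta ag_0 .$$
We have $L=L^+-\mathrm i\nu\zeta b$. The vector $\nabla_kL^+(0)$ is imaginary and divisible by $\nu\eta$, and $\nabla_k^2L^+(0)$ is real and divisible by $\nu$. With $B=\frac12\nabla_k^2b(0)=\mathrm{Id}+O(\eta)$ we obtain
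$$\mathcal T|_{\varepsilon=0}=-v\cdot\nabla a-a\,v'\cdot\nabla\rho-aB:\nabla^2S+\mathrm ia\ell+ag_0 .$$
Here $v,v'$ are real and smooth in $(x,\rho,U,\nu,\eta)$. The term $\ell=\ell[a,S]$ is a real linear combination of $\nabla\rho$ and $\nabla^2S$ with such coefficients.

*Step 2: two equations.* The term $\mathrm ia\ell$ would destroy the symmetric hyperbolic structure, so we move it into the phase. Define the given smooth real function
$$\ell_0=\varepsilon^{-1}\Big(\frac{S^\varepsilon(t+\tau)-S^\varepsilon(t)}\tau-\partial_tS^\varepsilon\Big)-\ell[a^\varepsilon,S^\varepsilon],$$
and put
$$\mathcal F_1=\frac{S(t+\tau)-S(t)}\tau+\omega-\varepsilon(\ell+\ell_0),\qquad\mathcal F_2=\frac{a(t+\tau)-e^{-\mathrm i\tau(\ell+\ell_0)}(a+\tau\mathcal T)}\tau .$$
Both are smooth. The left side of (6.1) equals
$$(1-e^{-\mathrm i\delta\mathcal F_1})\,a(t+\tau)+\tau e^{-\mathrm i\delta\mathcal F_1}\mathcal F_2 . \tag{6.3}$$
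It therefore suffices to achieve $\mathcal F=(\mathcal F_1,\mathcal F_2)\in\varepsilon^5\mathcal I$.

For $(a^\varepsilon,S^\varepsilon)$ we have $\mathcal F_1\in\mathcal I$, by (2.1) and Lemma 5.1. Then (S3) and (6.3) give $\mathcal F_2\in\mathcal I$. By the mean value formula, $\mathcal F$ stays in $\mathcal I$ if we add elements of $\mathcal I$ to $(a^\varepsilon,S^\varepsilon)$.

*Step 3: the leading order.* At $\varepsilon=0$, the system $\mathcal F=0$ becomes, in terms of $(a,U)$,
$$\begin{aligned}
\partial_tU+(\omega_U\cdot\nabla)U+2\omega_\rho\operatorname{Re}(\bar a\nabla a)&=-\omega_x,\\
\partial_ta+v\cdot\nabla a+2a\,v'\cdot\operatorname{Re}(\bar a\nabla a)+aB:\nabla U&=a(g_0-\mathrm i\ell_0).
\end{aligned} \tag{6.4}$$
The positive form $U\cdot BU+2\omega_\rho|a|^2$ symmetrizes this system, also where $a=0$. The curl of $U$ obeys a homogeneous transport equation, so $S$ is recovered from $\partial_tS=-\omega$.

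The Euler solution solves (6.4) at $\eta=0$. By the standard theory of symmetric hyperbolic systems [13], for small $\eta$ the solution with data $(a_{\rm in}+a_*|_{\varepsilon=0},S_{\rm in})$ exists on the same interval and is smooth in the parameters. Its difference from the Euler solution solves a linear symmetric hyperbolic system with source and data in $\mathcal I$. By linearity, the difference lies in $\mathcal I$. So there is $y_0\in\mathcal I$ with $y_0(0)=0$ such that $y=(a^\varepsilon+a_*,S^\varepsilon)+y_0$ satisfies $\mathcal F[y]\in\varepsilon\mathcal I$.

*Step 4: correctors.* Suppose that $\mathcal F[y]=\varepsilon^n\mathfrak r$ with $n\ge1$ and $\mathfrak r\in\mathcal I$. Let $y_n$ solve the linearization of $\mathcal F|_{\varepsilon=0}$ at $y|_{\varepsilon=0}$, with source $-\mathfrak r|_{\varepsilon=0}$ and zero data. As in Step 3, $y_n\in\mathcal I$. Then $\mathcal F[y+\varepsilon^ny_n]\in\varepsilon^{n+1}\mathcal I$. Four such steps finish the proof. ∎

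## 7. Stability of the linearized scheme

Assume (S1), (S2), (S4) and the plane-wave part of (S3). Let $(a,S)$ be uniformly bounded in $C^\infty$ and satisfy (6.2). A superscript $n$ denotes grid values at $t_n$. We also assume
$$\|\Phi(\tilde u^n)-\tilde u^{n+1}\|_\infty\lesssim\tau\varepsilon . \tag{7.1}$$
Define
$$\mathcal L^nw=e^{-\mathrm iS^{n+1}/\varepsilon}\,\Phi'(\tilde u^n)(e^{\mathrm iS^n/\varepsilon}w),$$
$$\|w\|_n^2=\|Dw\|^2+\eta^2\|\sigma\|^2+h^2\|w\|^2,\qquad\sigma=\operatorname{Re}(\bar a^nw).$$
Note that $\|D\sigma\|\lesssim\|w\|_n$.

The symbols of Lemma 5.1 are now evaluated at $(x,|a|^2,\nabla S)$ at time $t_n$. Write $b=\sum\bar\xi_ib_{ii'}\xi_{i'}$. After symmetrizing, $(b_{ii'})$ is Hermitian and almost constant, and it maps real functions to real functions. Set
$$\mathcal Q^n(w)=\operatorname{Re}\sum_{i,i'}\langle D_iw,\operatorname{Op}(b_{ii'})D_{i'}w\rangle+\eta^2\langle\sigma,\operatorname{Op}(g)\sigma\rangle+h^2\|w\|^2 .$$
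Since $g(x,0)=2+O(\eta)$, Lemmas 2.1 and 5.1 give
$$\mathcal Q^n(w)=\langle w,\nu^{-1}\sin\theta\;w\rangle+2\eta^2\|\sigma\|^2+h^2\|w\|^2+O(\eta)\|w\|_n^2 . \tag{7.2}$$
By (S4), $\mathcal Q^n$ is comparable to $\|\cdot\|_n^2$ for small $\eta$.

**Proposition 7.1.** We have $|\mathcal Q^{n+1}(\mathcal L^nw)-\mathcal Q^n(w)|\lesssim\tau\|w\|_n^2$.

*Proof.* Write $a=a^n$, $w'=\mathcal L^nw$ and $\sigma'=\operatorname{Re}(\bar a^{n+1}w')$. Error terms for grid functions are measured in $\|\cdot\|$.

*Step 1: the update of $w$.* In the $j$th component of $\Phi'(\tilde u^n)$, replace $\tilde u^n$ by its tangent plane wave at $x_j$, and freeze $p$. All terms of $\Phi'-\mathrm{Id}$ carry a factor $\nu$. Linearizing the phase costs $O(h^2/\varepsilon)=O(\eta h)$. Freezing $a$ and $P$ costs $O(h)$, and this affects only monomials with a further factor $\eta$. By (6.2), the phase increment is $e^{\mathrm i\delta\omega}(1+O(\tau))$. The same bounds hold for $x$-derivatives. Since $\nu\eta h=\tau$ and $\delta h=\tau\eta$, we obtain
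$$w'=\operatorname{Op}(L)w+2\delta\operatorname{Op}(aG)\sigma+\tau Rw,\qquad R\text{ regular}. \tag{7.3}$$

As $L_1(x,0)=0$, this gives $\|w'-e^{-\mathrm i\theta}w\|\lesssim\tau h^{-1}\|w\|_n$. Hence $h^2\|w\|^2$ changes by $O(\tau\|w\|_n^2)$.

The commutator $[D_i,\operatorname{Op}(L)]$ has the symbol $(L(x+h\mathbf e_i,k)-L(x,k))e^{\mathrm ik_i}$. This is $O(\tau)$ and vanishes at $k=0$. Hence
$$D_iw'=\operatorname{Op}(L)D_iw+2\delta\operatorname{Op}(aG)D_i\sigma+O(\tau\|w\|_n). \tag{7.4}$$

*Step 2: the update of $\sigma$.* The remainder in (7.3) is too large for this purpose, so we use gauge invariance. Let $\mathcal N(u)=\frac12(|\Phi(u)|^2-|u|^2)$. By (7.1),
$$\sigma'-\sigma=\mathcal N'(\tilde u^n)(e^{\mathrm iS^n/\varepsilon}w)+O(\tau\varepsilon\|w\|).$$
By (S1), $\mathcal N/\nu$ is a local series whose monomials are products of components of $P$ and of pairs $\bar u_lu_m$. Every monomial other than a single pair carries a factor $\eta$. The derivative of a pair is
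$$e^{\mathrm i(S^n_m-S^n_l)/\varepsilon}Z_{lm},\qquad Z_{lm}=\bar a_lw_m+\bar w_la_m .$$
Freezing all other factors as in Step 1, we get
$$\sigma'_j-\sigma_j=\nu\sum_{l,m}\gamma_{lm}(x_j)Z_{j+l,j+m}+O(\tau\eta^{-1}\|w\|_n),$$
where the rapidly decaying coefficients $\gamma_{lm}(x)$ are those of the plane wave. Taylor expansion of $a$ gives
$$Z_{j+l,j+m}=\sigma_{j+l}+\sigma_{j+m}+\mathrm i\operatorname{Im}\big(\bar a_j(w_{j+m}-w_{j+l})\big)-\mathrm ih(m-l)\cdot\operatorname{Im}\big(\nabla\bar a(x_j)w_j\big)+O(h\|w\|_n),$$
with a constant that is polynomial in $l,m$.

For constant $a$ these formulas are exact and must agree with (5.3). Hence
$$\nu\sum\gamma_{lm}(e^{\mathrm ik\cdot l}+e^{\mathrm ik\cdot m})=\mathcal M_{11}-1,\qquad\mathrm i\sum\gamma_{lm}(e^{\mathrm ik\cdot m}-e^{\mathrm ik\cdot l})=\zeta b .$$
Since $b=O(|k|^2)$, we have $\sum\gamma_{lm}(m-l)=0$. So the term with $\nabla\bar a$ cancels, and
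$$\sigma'=\operatorname{Op}(\mathcal M_{11})\sigma+\nu\sum_{i,i'}\operatorname{Op}(\zeta\bar\xi_ib_{ii'})\operatorname{Im}(\bar aD_{i'}w)+O(\tau\eta^{-1}\|w\|_n). \tag{7.5}$$

*Step 3: a frozen identity.* Freeze $x$ and regard $w$ and a real function $s$ as independent. Update them by
$$w^+=Lw+2\nu\eta aGs,\qquad s^+=\mathcal M_{11}s+\nu\eta\zeta b\operatorname{Im}(\bar aw).$$
Since $|\mathcal M_{11}|^2=1-\nu^2bc$, the increment of $\langle w,bw\rangle+\langle s,gs\rangle$ has the symbol $b\,\mathfrak M$. Here $\mathfrak M$ is the Hermitian $3\times3$ symbol of the form
$$\|w^+\|^2-\|w\|^2-\nu^2\langle s,gcs\rangle+2\nu\eta\langle\mathcal M_{11}s,g\zeta\operatorname{Im}(\bar aw)\rangle+\nu^2\eta^2\langle\operatorname{Im}(\bar aw),gb\operatorname{Im}(\bar aw)\rangle .$$
It is $\nu$ times an almost constant symbol. With $\iota w=(w,\eta\operatorname{Re}(\bar aw))$, it satisfies
$$\iota^*\mathfrak M\,\iota=0\qquad\text{and}\qquad\mathfrak M|_{k=0}=0 . \tag{7.6}$$
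The first identity follows from (5.2) and (5.3) after division by $b$. For the second, insert $L=\mathcal M_{11}=\zeta=1$, $G=-\mathrm i\omega_\rho$, $b=0$, $g=2\omega_\rho$ and $c=2\eta^2\rho\omega_\rho$. Then
$$|w^+|^2-|w|^2=-4\nu\eta\omega_\rho\,s\operatorname{Im}(\bar aw)+4\nu^2\eta^2\rho\,\omega_\rho^2s^2,$$
which cancels the remaining terms.

*Step 4: conclusion.* Put $s=\eta\sigma$. By (7.4) and (7.5), the pair $(Dw,s)$ is updated by the identity plus $\nu$ times an operator with almost constant symbol, up to $O(\tau\|w\|_n)$. The symbols $b_{ii'}$ and $g$ are almost constant and change by $O(\tau)$ in one step.

Consider the increment of the first two terms of $\mathcal Q$. By Lemma 2.1, we may multiply, commute and transpose the symbols in it as if they were constant. Each such operation costs $O(\nu\eta h\|w\|_n^2)=O(\tau\|w\|_n^2)$. In the terms quadratic in $s$, use $b=\sum\bar\xi_ib_{ii'}\xi_{i'}$. In the term quadratic in $\operatorname{Im}(\bar aDw)$, use $D_iD_{i'}w=D_{i'}D_iw$. The increment becomes
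$$\operatorname{Re}\sum_{i,i'}\langle X_i,\operatorname{Op}(b_{ii'}\mathfrak M)X_{i'}\rangle+O(\tau\|w\|_n^2),\qquad X_i=(D_iw,D_is).$$

Now $X_i=\iota D_iw+(0,r_i)$, where $r_i=\eta\operatorname{Re}(D_i\bar a\;w_{\cdot+\mathbf e_i})$ satisfies
$$\|r_i\|\lesssim\eta\|w\|_n,\qquad\|Dr_i\|\lesssim\eta h\|w\|_n .$$
By the second identity in (7.6) and Lemma 2.1, the terms containing some $r_i$ are $O(\nu\|Dr\|\,\|w\|_n+\tau\|w\|_n^2)=O(\tau\|w\|_n^2)$. By the first identity, the remaining term is $O(\nu\eta h\|Dw\|^2)$. ∎

## 8. Proof of the main result

**Lemma 8.1.** Let $\tilde u^n$ be bounded. Suppose that there are forms $\mathcal Q^n$, comparable to $\|\cdot\|_n^2$, that satisfy the estimate of Proposition 7.1. Suppose also that $\|\Phi''(u)[v,v']\|\lesssim\delta\|v\|_\infty\|v'\|$ for bounded $u$. For a solution $u^{n+1}=\Phi(u^n)$ put
$$w^n=e^{-\mathrm iS^n/\varepsilon}(u^n-\tilde u^n),\qquad\varrho^n=e^{-\mathrm iS^{n+1}/\varepsilon}(\Phi(\tilde u^n)-\tilde u^{n+1}).$$
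If
$$\mathfrak d:=\|w^0\|_0+\sum_{t_n<T}\|\varrho^n\|_{n+1}\lesssim\varepsilon h^3$$
and $h$ is small, then for $t_n\le T$ we have
$$\|u^n-\tilde u^n\|_\infty\lesssim\varepsilon h^{3/2},\qquad\|u^n-\tilde u^n\|+\varepsilon h^{-1}\|D(u^n-\tilde u^n)\|\lesssim\mathfrak d/h .$$
For two such solutions, $\|w^n-\hat w^n\|_n\lesssim\|w^0-\hat w^0\|_0$.

*Proof.* We have $w^{n+1}=\mathcal L^nw^n+\varrho^n+O(\delta\|w^n\|_\infty\|w^n\|)$, and $\|\cdot\|_{n+1}\lesssim\|\cdot\|$. As long as $\|w^n\|_\infty\le\varepsilon h$, the last term is therefore $O(\tau\|w^n\|_n)$ in the norm $\|\cdot\|_{n+1}$. Gronwall's lemma for $\sqrt{\mathcal Q^n(w^n)}$ gives $\|w^{n+1}\|_{n+1}\lesssim\mathfrak d$. By (2.2), $\|w^{n+1}\|_\infty\lesssim\varepsilon h^{3/2}$, which closes the induction for small $h$. The second estimate follows from $|De^{\mathrm iS^n/\varepsilon}|\lesssim\eta$. The difference of two solutions obeys the same recursion without $\varrho^n$. ∎

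*Proof of Theorem 3.2.* The coefficients of the $L^2$-projection of $u(0)$ are
$$\int u(0,x_j+hy)\psi(y)\,dy=\big((a_{\rm in}+a_*)e^{\mathrm iS_{\rm in}/\varepsilon}\big)(x_j).$$
Here $a_*\in\mathcal I$, because $\hat\psi=1+O(|k|^{2r+2})$. Take $\tilde u$ from Proposition 6.1, so that $w^0=0$. Put $\mathfrak e=\eta^{2r}+\delta^{2q}$, and note that $\mathfrak e\lesssim\eta^2$. By (6.1), $\|\varrho^n\|_{n+1}\lesssim\eta\tau\varepsilon^4\mathfrak e$. Hence
$$\mathfrak d\lesssim h\varepsilon^3\mathfrak e\lesssim\varepsilon h^3 .$$
The bound on $\Phi''$ follows from (S1), so Lemma 8.1 applies. It bounds $u^n$ in $\ell^\infty$, and (4.2) extends the bound to all times. For small $\eta_0$, every solution bounded by $M$ lies in the ball in which (4.1) is uniquely solvable. This proves existence and uniqueness.

The operator $Q_h$ reproduces polynomials of degree $r$, and $\partial^\alpha\tilde u=O(\varepsilon^{-|\alpha|})$. Together with Lemma 8.1, this shows that $v=u_{h,\tau}(t_n)-\tilde u(t_n)$ satisfies
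$$\|v\|_{L^2}\lesssim\eta^{r+1}+\mathfrak e,\qquad\varepsilon\|\nabla v\|_{L^2}\lesssim\eta^r+\mathfrak e .$$
The functions $u_{h,\tau}$, $\tilde u$ and $\varepsilon\nabla\tilde u$ are bounded. So the first estimate controls the difference of the densities, and the two together control the difference of the currents.

It remains to compare $\tilde u$ with $u$. We have $|\tilde u|^2=|a|^2$ and $J(\tilde u)=|a|^2\nabla S+\varepsilon\operatorname{Im}(\bar a\nabla a)$. Since $(a,S)-(a^\varepsilon,S^\varepsilon)\in\mathcal I$, these differ from $|u|^2$ and $J(u)$ by $O(\mathfrak e)$, while $\tilde u-u=O(\mathfrak e/\varepsilon)$. The three error estimates follow.

Finally, a perturbation $v\in S_h$ of the initial value has $\|w^0\|_0\lesssim h\varepsilon^{-1}\|v\|_{H^1}\le\varepsilon h^3$. The last statement of Lemma 8.1 gives the stability estimate. ∎

## 9. The time-splitting Fourier method

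The periodic symbol $|k|^2$ is only Lipschitz, so the map $\Phi$ of (3.3) violates (S1). We compare it with a smoothed scheme and control the high frequencies by symplecticity.

*Proof of Theorem 3.4.* Choose an even periodic function $\tilde e$ of Gevrey order less than two, with $\tilde e=|k|^2$ for $|k|\le2$ and $4\le\tilde e\le9$ elsewhere. Let $\tilde\Phi$ be (3.3) with $\tilde E=e^{-\mathrm i\nu\tilde e}$ in place of $E$. It satisfies (S1), (S2) and (S4), with $\theta=\nu\tilde e$, and it is exact on plane waves with $\eta|U|\le2$.

We use one consequence of non-stationary phase. If $a,S$ are smooth and $\eta$ is small, the Fourier coefficients of $ae^{\mathrm iS/\varepsilon}$ decay faster than any power at frequencies beyond $1/(100h)$. So on such functions, $E$, $\tilde E$ and the exact kinetic flow agree up to $O(\nu h^\infty)$. Also, multiplication by such a function changes $|k|$ by at most $1/100$, up to an operator of norm $O(h^\infty)$. The same holds for every regular operator.

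*Step 1: the approximate solution.* As in [4], both substeps act on pairs $(a,S)$. The potential step solves $\partial_tS=-V-|a|^2$, and the kinetic step solves (2.1) without the terms $V+|a|^2$. These flows are smooth for short times, also in $\varepsilon$, and their generators add up to that of (2.1).

Hence $(a^\varepsilon,S^\varepsilon)$ has a smooth defect of order $\tau^3$ in their Strang composition. We add $\tau^2y_2+\tau^3y_3+\tau^4y_4$. Each $y_l$ solves the linearization of (2.1) with zero data, with the source that cancels the leading term of the current defect. This gives $(a,S)=(a^\varepsilon,S^\varepsilon)+O(\tau^2)$ with defect $O(\tau^6)$ in $C^\infty$. For both $\Phi$ and $\tilde\Phi$ we then have (6.2), (7.1) and
$$\mathfrak d\lesssim\eta\tau^5/\varepsilon+O(h^\infty)\lesssim h\tau^3+O(h^\infty)\lesssim\varepsilon h^3 . \tag{9.1}$$
Let $\tilde{\mathcal L}^n$ and $\tilde{\mathcal Q}^n$ be the objects of Section 7 for $\tilde\Phi$, and let $\mathcal L^n$ be the linearization of $\Phi$.

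*Step 2: the two linearizations.* The symbol $Z=(E-\tilde E)/\nu$ is uniformly Lipschitz and supported in $|k|\ge2$. The chain rule gives
$$\mathcal L^n=\tilde{\mathcal L}^n+\nu\mathcal Z(t_n)+O(\nu^2h^\infty),\qquad\mathcal Z=m_2\,e^{-\mathrm iS/\varepsilon}Ze^{\mathrm iS/\varepsilon}\,m_1 .$$
Here $m_1,m_2=\mathrm{Id}+O(\delta)$ are pointwise real-linear maps, smooth in $(t,x)$. Fourier expansion of a smooth function $F$ shows that $\|[Z,F]\|\lesssim h$. Hence $\mathcal Z=Z+O(\eta)$ and $\partial_t\mathcal Z=O(1)$. Up to $O(h^\infty)$, both $\mathcal Z$ and $\partial_t\mathcal Z$ have input and output only in $|k|\ge\frac32$.

*Step 3: the quadratic form.* Both linearizations preserve $\operatorname{Im}\langle\cdot,\cdot\rangle$. Therefore the forms
$$W^n(w)=-\nu^{-1}\operatorname{Im}\langle w,\mathcal L^nw\rangle,\qquad\tilde W^n(w)=-\nu^{-1}\operatorname{Im}\langle w,\tilde{\mathcal L}^nw\rangle$$
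are exactly invariant under $\mathcal L^n$ and $\tilde{\mathcal L}^n$, respectively. The form $\tilde W^n$ is given by a regular operator that depends smoothly on $t_n$.

Let $\chi(k)$ be smooth, real and even, with $\chi=0$ for $|k|\le\frac12$ and $\chi=1$ for $|k|\ge1$. Define
$$\Gamma^n(w)=(\tilde W^n-\tilde{\mathcal Q}^n)(\chi w),\qquad\Lambda^n=\tilde{\mathcal Q}^n+\Gamma^n-\tilde W^n,\qquad\mathcal Q^n=\Lambda^n+W^n .$$
Below, $\simeq$ means equality up to $O(\tau\|w\|_n^2)$. We use repeatedly that $\|w\|_n$ controls the $\ell^2$-norm of the part of $w$ in $|k|\ge\frac14$.

By (7.2), (7.3) and Step 2,
$$\mathcal Q^n(w)=\langle w,\nu^{-1}\sin(\nu|k|^2)w\rangle+2\eta^2\|\sigma\|^2+h^2\|w\|^2+O(\eta)\|w\|_n^2 .$$
This is comparable to $\|w\|_n^2$, since $\nu_0d\pi^2<\pi$.

By (7.3), the commutator $[\chi,\tilde{\mathcal L}^n]$ is $O(\tau)$. Up to $O(\nu h^\infty)$, it acts only on $|k|\ge\frac14$. Apply Proposition 7.1 to $w$ and to $\chi w$, and use the invariance of $\tilde W^n$. This gives
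$$(\Lambda+\tilde W)^{n+1}(\tilde{\mathcal L}^nw)\simeq(\Lambda+\tilde W)^n(w). \tag{9.2}$$

The bilinear form of $\Lambda$ is $O(h^\infty)$ if one argument has frequencies $|k|\ge\frac32$, because $\chi=1$ near that region. Hence $\Lambda^{n+1}(\mathcal L^nw)\simeq\Lambda^{n+1}(\tilde{\mathcal L}^nw)$. With (9.2) and the two exact invariances we obtain
$$\mathcal Q^{n+1}(\mathcal L^nw)-\mathcal Q^n(w)\simeq(W^{n+1}-W^n)(\mathcal L^nw)-(\tilde W^{n+1}-\tilde W^n)(\tilde{\mathcal L}^nw).$$
In the last term we may replace $\tilde{\mathcal L}^nw$ by $\mathcal L^nw$. Indeed, the form is $\tau$ times a regular one, and the two arguments differ only at high frequencies. What remains is the time increment of $W-\tilde W$. It is $\simeq0$ by the properties of $\partial_t\mathcal Z$. So $\mathcal Q^n$ satisfies the estimate of Proposition 7.1 for $\mathcal L^n$.

*Step 4: conclusion.* The periodic function $|k|^2$ has an absolutely convergent Fourier series. So $E$ is bounded on $\ell^\infty$, and $\Phi''$ obeys the bound required in Lemma 8.1. That lemma and (9.1) show that $v=u_h^n-\tilde u(t_n)$ satisfies
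$$\|v\|_{L^2}+\varepsilon\|\nabla v\|_{L^2}\lesssim\tau^3+O(h^\infty).$$
Bernstein's inequality gives the $L^\infty$-bound. Since $(a,S)=(a^\varepsilon,S^\varepsilon)+O(\tau^2)$, we conclude as in Section 8. ∎

## Appendix A. Sharpness of the step size restriction

*Proof of Proposition 3.3.* Apply Lemma 5.1 with $\rho=1$ and $U=0$. The symbol $\mathcal M$ depends on $k$ only through $\mu=\nu e(k)$. It is therefore real, $\zeta=1$, and its eigenvalues are $f\pm\nu\sqrt{-bc}$. One of them has modulus larger than one whenever $bc<0$.

We have $b=\nu^{-1}\sin\vartheta_q(\mu)+O(\eta)$ in $C^1$. So $b$ changes sign at a point $\mu_\eta$ in the interior of the range of $\nu e$, and $\mu_\eta\to\mu_q$ as $\eta\to0$. We claim that $c(\mu_\eta)\ne0$ for small $\eta$.

Otherwise $\mathcal M=-\mathrm{Id}$ at $\mu_\eta$ along a sequence $\eta\to0$. Let $\phi(s)=1-\mathrm i\delta s+O(\delta^2)$ be the spatially constant solution on one time step. A perturbation $y(s)\cos(k\cdot j)$ solves
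$$\mathrm iy'=\Pi\big(\mu_\eta y+2\delta|\phi|^2y+\delta\phi^2\bar y\big),$$
and $\mathcal M=-\mathrm{Id}$ means that $y(1)=-\phi(1)y(0)$ for every $y(0)$. Test with $y'$, take the real part and integrate by parts. All boundary terms cancel, and we are left with
$$\int_0^1(|\phi|^2)'|y|^2\,ds+\operatorname{Re}\int_0^1\phi\phi'\bar y^2\,ds=0 .$$

Divide by $\delta$ and let $\eta\to0$. Since $y(0)$ is arbitrary, we get $\int_0^1Y^2=0$, where $\mathrm iY'=\mu_q\Pi Y$, $Y(0)=1$ and $Y(1)=-1$. On the other hand,
$$\int_0^1Y\,\Pi Y=\frac{\mathrm i}{\mu_q}\int_0^1YY'=0,\qquad\text{so}\qquad\int_0^1Y^2=\int_0^1(Y-\Pi Y)^2 .$$
The polynomial $Y-\Pi Y$ is a multiple of the real Legendre polynomial of degree $q$. It is not zero, because $\mathrm iY'=\mu_qY$ has no nonzero polynomial solution. Hence $\int_0^1Y^2\ne0$, and this contradiction proves the claim.

Thus $bc<0$ on a nonempty open set of $k$, which contains a point of $2\pi N^{-1}\mathbb Z^d$ for some $N$. On $N$-periodic sequences, $e^{\mathrm i\delta\omega}\Phi$ is a local diffeomorphism of a finite-dimensional space. It does not depend on $\varepsilon$, and its fixed point $1$ has a nontrivial unstable manifold.

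Since $b\ne0$ on the unstable modes, every nonzero tangent vector of this manifold has a nonzero real part. So the manifold contains a point $u_*$ near $1$ with $|Q_1u_*|\not\equiv1$. Its backward orbit converges exponentially to $1$. Let $h^{-1}$ run through the multiples of $N$, put $\varepsilon=h/\eta$, and start the scheme $n=\lceil\varepsilon^{-1/2}\rceil$ steps before $u_*$. Then $t_n=n\delta\varepsilon\le\sqrt\varepsilon$, and both stated bounds hold for some $c_0>0$. ∎
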